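\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

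\begin{document}

\title{A Short Proof of the Nevai Condition for Finite Gap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer, Last, and Simon showed that measures in the Nevai class of a finite
gap set satisfy the Nevai condition uniformly on their support. We derive
this from the definition of a reflectionless Jacobi matrix and the Schwarz
inequality, using none of the function theory of the isospectral torus. We
also give a short treatment of their regular measure for which the
condition fails.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This note concerns the growth of orthogonal polynomials on the real line and
its relation to the spectral theory of Jacobi matrices. Fix a probability
measure $d\rho$ on $\bbR$ whose support is compact and infinite. Its
orthonormal polynomials satisfy
\begin{equation} \label{1.1}
xp_n(x) = a_{n+1} p_{n+1}(x) + b_{n+1} p_n(x) + a_n p_{n-1}(x)
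\end{equation}
with $p_{-1}=0$, $p_0=1$, and bounded sequences $a_n>0$, $b_n\in\bbR$. The
Jacobi matrix $J$ acts on $\ell^2(\{1,2,\dots\})$ by
\begin{equation} \label{1.2}
(Ju)_j = a_j u_{j+1} + b_j u_j + a_{j-1} u_{j-1}
\end{equation}
(the last term is absent for $j=1$), and $\sigma(J)=\supp(d\rho)$. With
$K_n(x,t)=\sum_{j=0}^n p_j(x)p_j(t)$ the Christoffel--Darboux (CD) kernel,
put
\begin{equation} \label{1.3}
d\eta_n^{(x)}(t) = \frac{K_n(x,t)^2}{K_n(x,x)}\, d\rho(t)
\qquad\quad
r_n(x) = \frac{p_n(x)^2}{K_n(x,x)}
\end{equation}
Each $d\eta_n^{(x)}$ has total mass one.

\begin{definition}
The {\it Nevai condition\/} holds at $x$ if
$\int f\, d\eta_n^{(x)}\to f(x)$ for all continuous $f$. It holds
{\it uniformly\/} on $S$ if, for each such $f$, the convergence is uniform in
$x\in S$.
\end{definition}

Bounded parameters indexed by $\bbZ$ define, by the formula \eqref{1.2}, a
two-sided Jacobi matrix $H$ on $\ell^2(\bbZ)$. It is a {\it right limit\/} of
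$J$ if, for some $m_k\to\infty$, its parameters at each site $j$ are the
limits of $a_{m_k+j}$ and $b_{m_k+j}$. Write
$G_j(z)=\jap{\delta_j,(H-z)^{-1}\delta_j}$. One calls $H$
{\it reflectionless\/} on a Borel set $E\subset\bbR$ if, for all $j\in\bbZ$,
\begin{equation} \label{1.4}
\Real G_j(t+i0)=0 \qquad \text{for Lebesgue a.e.\ } t\in E
\end{equation}

\begin{definition}
A {\it finite gap set\/} $\fre$ is a finite union of nondegenerate compact
intervals. Its {\it isospectral torus\/} $\calT_\fre$ consists of the $H$
that have spectrum $\fre$ and are reflectionless on $\fre$ (see
\cite[Sect.~6]{BLS} and \cite[Sect.~1]{Rem}). $J$ belongs to the
{\it Nevai class\/} of $\fre$ if $\calT_\fre$ contains every right limit of
$J$.
\end{definition}

Our aim is a short proof of the main result of Breuer--Last--Simon:

\begin{theorem}[{\cite[Thm.~8.2]{BLS}}] \label{T1.1}
Let $\fre$ be a finite gap set and let $J$ belong to its Nevai class. Then,
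uniformly on $\sigma(J)$, we have $r_n\to 0$ and the Nevai condition holds.
\end{theorem}

For one interval, this goes back to Nevai \cite{Nev}, with uniformity up to
the endpoints due to Nevai--Totik--Zhang \cite{NTZ}. Asymptotically periodic
parameters were treated by Lubinsky--Nevai \cite{LN}, Zhang \cite{Zhang}, and
Szwarc \cite{Szw}. For general $\fre$, the only earlier proof we know is that
of \cite{BLS}. It has two steps. The first, which develops an idea of Szwarc,
shows that if the theorem fails, then at some $x\in\fre$ a right limit has a
nonzero solution that is $\ell^2$ at $-\infty$. This is done by modifying
truncations of $J$ and taking weak limits of their spectral measures. The
second step excludes such solutions, and it is the deep one. It rests on the
Jost solutions that Christiansen--Simon--Zinchenko \cite{CSZ} construct by
uniformizing the complement of $\fre$, on their almost periodicity, and on a
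separate description of the solutions at the band edges.

We keep this outline, but replace the second step by an inequality.

\begin{theorem} \label{T1.2}
Let $H$ be reflectionless on $E$, let $x\in\bbR$, and let $(u_j)_{j\leq 0}$
be a real sequence with
\begin{equation} \label{1.5}
u_0=1 \qquad\quad (Hu)_j = xu_j \quad\text{for all } j\leq -1
\end{equation}
Then
\begin{equation} \label{1.6}
\biggl(\int_E \frac{dt}{\abs{t-x}}\biggr)^2 \leq 2\pi^2 \sum_{j\leq -1} u_j^2
\end{equation}
\end{theorem}

When $E=\fre$, the left side is infinite at every $x\in\fre$, so the band
edges need no special attention. Divergence of this integral is a condition
found by Poltoratski--Remling \cite[Thm.~1.2]{PR}. They show, using the
exponential Herglotz representation, that it characterizes the points at
which no measure reflectionless on $E$ can have an atom. Theorem~\ref{T1.2}
is a quantitative relative of their result, proved independently of it.

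Section~\ref{s2} proves Theorem~\ref{T1.2}. Section~\ref{s3} deduces
Theorem~\ref{T1.1}, with the first step of \cite{BLS} reduced to Fatou's
lemma. Apart from textbook facts, the only input is the standard description
of $\sigma_\ess(J)$ by right limits, which \cite{BLS} also use and which is
needed only for points outside $\fre$. The last two sections are supplements:
Section~\ref{s4} treats the regular counterexample of \cite{BLS}, and
Section~\ref{s5} records what else the main argument gives.

\section{An Inequality for Reflectionless Jacobi Matrices} \label{s2}

In this section, $a_j,b_j$ are the parameters of $H$. Let $H_\pm$ be the
restrictions of $H$ to the half-lines $\{\pm j\geq 1\}$, and set
\begin{align*}
M_+(z) &= a_0^2\, \jap{\delta_1,(H_+-z)^{-1}\delta_1} \\
M_-(z) &= a_{-1}^2\, \jap{\delta_{-1},(H_--z)^{-1}\delta_{-1}}
\end{align*}
By the {\it weight\/} of a vector $\varphi$ for a selfadjoint operator $A$,
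we mean the density of the absolutely continuous part of its spectral
measure. The integral of the weight is at most $\norm{\varphi}^2$. Recall
that for a.e.\ $t$, the function $\jap{\varphi,(A-z)^{-1}\varphi}$ has a
finite boundary value at $z=t+i0$, whose imaginary part is $\pi$ times the
weight. Let $w$ be the weight of $\delta_0$ for $H$, and $w_-$ the weight of
$a_{-1}\delta_{-1}$ for $H_-$.

\begin{lemma} \label{L2.1}
If $H$ is reflectionless on $E$, then for a.e.\ $t\in E$,
\begin{equation} \label{2.1}
2\pi^2\, w(t)\, w_-(t) = 1
\end{equation}
\end{lemma}

\begin{remark}
Behind this is the well-known equality $\Ima M_+=\Ima M_-$ on $E$; see
\cite[Lemma~8.1]{Tes}. We derive it from \eqref{1.4}.
\end{remark}

\begin{proof}
Removing the site $0$ from $H$ leaves $H_-\oplus H_+$. So, for $\Ima z>0$,
the Schur complement formula for the inverse of a block matrix gives
\begin{gather}
(z-b_0+M_++M_-)\,G_0 = -1 \label{2.2} \\
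a_0^2\, G_1 = M_+ + M_+^2 G_0 \qquad\quad
a_{-1}^2\, G_{-1} = M_- + M_-^2 G_0 \label{2.3}
\end{gather}
Subtracting the equations in \eqref{2.3} and using \eqref{2.2},
\begin{equation} \label{2.4}
a_0^2\, G_1 - a_{-1}^2\, G_{-1} = (b_0-z)\, G_0\, (M_+-M_-)
\end{equation}

Now let $z=t+i0$. For a.e.\ $t\in E$, we have $t\neq b_0$, all the boundary
values are finite, and $G_{-1},G_0,G_1$ are purely imaginary. Also,
$G_0\neq 0$ by \eqref{2.2}. Thus \eqref{2.4} shows that $M_+-M_-$ is real,
that is, $\Ima M_+=\Ima M_-=\pi w_-$. Since $G_0=i\pi w$, the real part of
\eqref{2.2} is \eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
We may assume that $v=(u_j)_{j\leq -1}$ is in $\ell^2$. Let $h$ be its weight
for $H_-$. By \eqref{1.5},
\[
(H_--x)v = -a_{-1}\delta_{-1}
\]
so $w_-(t)=(t-x)^2h(t)$ a.e., by the spectral theorem. Hence, by \eqref{2.1}
and the Schwarz inequality,
\[
\int_E \frac{dt}{\abs{t-x}}
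= \sqrt{2}\,\pi \int_E \sqrt{w(t)h(t)}\, dt
\leq \sqrt{2}\,\pi\, \norm{\delta_0}\, \norm{v}
\qedhere
\]
\end{proof}

\section{The Nevai Class of a Finite Gap Set} \label{s3}

We first recall, with its proof, the link between $r_n$ and the Nevai
condition. Part (i) is due to Nevai \cite{Nev}. Part (ii), which we use only
in Section~\ref{s4}, is from \cite{BLS}.

\begin{proposition} \label{P3.1}
{\rm (i)} If $r_n\to 0$ uniformly on a compact set $S\subset\bbR$, then the
Nevai condition holds uniformly on $S$.

{\rm (ii)} If $\inf_n a_n>0$ and the Nevai condition holds at $x$, then
$r_n(x)\to 0$.
\end{proposition}

\begin{proof}
The CD formula
\[
(t-x)K_n(x,t)=a_{n+1}[p_{n+1}(t)p_n(x)-p_n(t)p_{n+1}(x)]
\]
and orthonormality give
\[
\int (t-x)^2\, d\eta_n^{(x)}(t)
= a_{n+1}^2 \biggl[ r_n(x) + \frac{r_{n+1}(x)}{1-r_{n+1}(x)} \biggr]
\]
This implies (ii). It also implies (i), because for $f$ continuous and
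$\veps>0$, there is a $C$ with $\abs{f(t)-f(x)}\leq\veps+C(t-x)^2$ for all
$t\in\sigma(J)$ and $x\in S$.
\end{proof}

\begin{lemma} \label{L3.2}
Suppose that $n_k\to\infty$, $x_k\to x$, and $r_{n_k}(x_k)\geq\veps>0$. Then,
for some right limit $H$ of $J$, \eqref{1.5} has a real solution in $\ell^2$.
\end{lemma}

\begin{proof}
For $-n_k\leq j\leq 0$, let $u_j^{(k)}=p_{n_k+j}(x_k)/p_{n_k}(x_k)$. Then
\[
u_0^{(k)}=1 \qquad\quad
\sum_{j=-n_k}^0 \bigl(u_j^{(k)}\bigr)^2 = \frac{1}{r_{n_k}(x_k)}
\leq \frac{1}{\veps}
\]
Choose a subsequence along which $u_j^{(k)}$ has a limit $u_j$ for each
$j\leq 0$, and $a_{n_k+1+j}$, $b_{n_k+1+j}$ have limits for each $j\in\bbZ$.
The latter define $H$. Letting $k\to\infty$ in \eqref{1.1}, taken at $x_k$
with $n=n_k+j$ and divided by $p_{n_k}(x_k)$, gives \eqref{1.5}. By Fatou's
lemma, $\sum_{j\leq 0}u_j^2\leq 1/\veps$.
\end{proof}

For any bounded half-line Jacobi matrix, $\sigma_\ess(J)$ is the closure of
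the union of the spectra of its right limits (see Last--Simon \cite{LS}). In
the Nevai class of $\fre$, therefore, $\sigma_\ess(J)=\fre$.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By Proposition~\ref{P3.1}(i), it is enough to show that $r_n\to 0$ uniformly
on $\sigma(J)$. If not, there are $\veps>0$, $n_k\to\infty$, and
$x_k\to x$ in $\sigma(J)$ with $r_{n_k}(x_k)\geq\veps$. Every right limit is
reflectionless on $\fre$, so Lemma~\ref{L3.2} and Theorem~\ref{T1.2} give
\[
\int_\fre \frac{dt}{\abs{t-x}} < \infty
\]
Hence $x\notin\fre=\sigma_\ess(J)$, and $x$ is an isolated point of
$\supp(d\rho)$. It follows that $x_k=x$ for large $k$ and that
$\rho(\{x\})>0$. Bessel's inequality for the characteristic function of
$\{x\}$ gives $\sum_n p_n(x)^2\leq\rho(\{x\})^{-1}$. So
$r_n(x)\leq p_n(x)^2\to 0$, a contradiction.
\end{proof}

\section{A Regular Measure for Which the Condition Fails} \label{s4}

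Breuer--Last--Simon also show that regularity cannot take the place of
membership in the Nevai class. Here a measure with support $[-2,2]$ is
{\it regular\/} if $(a_1\cdots a_n)^{1/n}\to 1$.

\begin{example}[{\cite[Example~4.1]{BLS}}] \label{E4.1}
Take all $b_n=0$. For $j=1,2,\dots$ in turn, let the sequence $a_n$ take the
value $1$ on $3^{j^2}$ consecutive indices, and then the value $\frac12$ on a
block $C_j$ of $2^{j^2}$ indices. We have $\norm{J}\leq 2$, and the free
Jacobi matrix is a right limit, so $\sigma(J)=[-2,2]$. The measure is regular
because $\bigcup_j C_j$ has density zero.
\end{example}

By \cite[Thm.~4.2]{BLS}, the Nevai condition fails at Lebesgue a.e.\ point of
$[-2,2]\setminus[-1,1]$. The proof there uses Weyl solutions, a resolvent
expansion, and a weak-$L^1$ bound for Borel transforms. We also look at the
middle of $C_j$ and finish with a Borel--Cantelli argument, but counting
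eigenvalues replaces those tools and gives a little more.

\begin{theorem} \label{T4.2}
In Example~\ref{E4.1}, the set of $x$ with $\abs{x}>1$ at which the Nevai
condition holds has Hausdorff dimension zero, and so Lebesgue measure zero.
\end{theorem}

\begin{proof}
Let $x$ be such a point, with $\abs{x}=\cosh\gamma$ and $\gamma>0$. We
abbreviate $p_m=p_m(x)$ and $K_m=K_m(x,x)$. Write
$C_j=\{n-L+1,\dots,n+L\}$, where $L=L_j=2^{j^2-1}$ and
$n=n_j\leq 2j\,3^{j^2}$.

For $\abs{m-n}<L$, \eqref{1.1} reads $p_{m+1}+p_{m-1}=2xp_m$. By induction,
$p_{n+i}+p_{n-i}=2T_i(x)p_n$ for $0\leq i\leq L$, where $T_i$ is the
Chebyshev polynomial. Since $2\abs{T_L(x)}=2\cosh(\gamma L)$,
\begin{equation} \label{4.1}
\abs{p_n} \leq 2e^{-\gamma L} K_{n+L}^{1/2}
\end{equation}
By Proposition~\ref{P3.1}(ii), $K_{m-1}/K_m=1-r_m(x)\to 1$, so for large $j$,
\begin{equation} \label{4.2}
K_{n+L} \leq e^{\gamma L} K_{n-1}
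\end{equation}

Let $J_n$ be the upper left $n\times n$ block of $J$. The vector
$\varphi=(p_0,\dots,p_{n-1})$ satisfies $\norm{\varphi}^2=K_{n-1}$ and
$(J_n-x)\varphi=-\frac12 p_n\delta_n$. So, by \eqref{4.1} and \eqref{4.2},
for large $j$,
\[
\dist(x,\sigma(J_n)) \leq \frac{\abs{p_n}}{2K_{n-1}^{1/2}}
\leq e^{-\gamma L/2} \leq e^{-\sqrt{L}}
\]
Thus, for all large $j$, $x$ lies in a union of $n_j$ intervals of length
$2e^{-\sqrt{L_j}}$, and these intervals do not depend on $x$. As
$\sum_j n_j e^{-d\sqrt{L_j}}<\infty$ for each $d>0$, the set of such $x$ has
zero $d$-dimensional Hausdorff measure for each $d>0$.
\end{proof}

\section{Some Comments} \label{s5}

Lemma~\ref{L3.2} also yields the general criterion \cite[Thm.~8.1]{BLS}.
Suppose $\inf_n a_n>0$, and let $\Xi$ be the set of real $x$ for which no
right limit $H$ has a nonzero solution of $Hu=xu$ that is $\ell^2$ at
$-\infty$. A solution of \eqref{1.5} extends by the recursion to all of
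$\bbZ$, so the point $x$ in Lemma~\ref{L3.2} is not in $\Xi$. The Nevai
condition therefore holds uniformly on compact subsets of $\Xi$. If
$\sigma_\ess(J)\subset\Xi$, the end of the proof of Theorem~\ref{T1.1}
gives uniformity on $\sigma(J)$.

Next, the geometry of $\fre$ entered only through the divergence of one
integral. The same proof gives:

\begin{theorem} \label{T5.1}
Suppose every right limit of $J$ is reflectionless on a bounded Borel set
$E$, and let
\[
E^* = \biggl\{ x\in\bbR \biggm| \int_E \frac{dt}{\abs{t-x}}=\infty \biggr\}
\]
Then the Nevai condition holds uniformly on compact subsets of $E^*$. If
$\sigma_\ess(J)\subset E^*$, it holds uniformly on $\sigma(J)$.
\end{theorem}

If $x\notin E^*$, the integral over $E\cap(x-\delta,x+\delta)$ tends to zero
with $\delta$, so the Lebesgue measure of this set is $o(\delta)$. Hence $E^*$
contains every point at which $E$ has positive upper density. In particular,
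Theorem~\ref{T1.1} remains true for every compact $\fre$ that has positive
upper density at each of its points, including Cantor sets that are
homogeneous in Carleson's sense.

Finally, let $\Sigma_\ac=\{t\in\sigma(J)\mid \rho'(t)>0\}$, where $\rho'$ is
the density of the absolutely continuous part of $d\rho$. Remling's theorem
\cite[Thm.~1.4]{Rem}, which we have not used so far, says that every right
limit of a bounded $J$ is reflectionless on $\Sigma_\ac$. With
Theorem~\ref{T5.1} and the Lebesgue density theorem, it gives:

\begin{corollary} \label{C5.2}
For any $d\rho$ of compact and infinite support, the Nevai condition holds
uniformly on compact subsets of $\Sigma_\ac^*$. In particular, it holds
Lebesgue a.e.\ on $\Sigma_\ac$, and uniformly on each nondegenerate closed
interval on which $\rho'>0$ a.e.
\end{corollary}

The a.e.\ statement is the absolutely continuous case of
\cite[Conjecture~1.4]{BLS}. Lubinsky \cite{Lub} proved a version with
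convergence in measure. As \'Swiderski \cite{Swi} observes, the Nevai
condition at Lebesgue points with positive density also follows from work of
Breuer--Duits \cite{BD} and the universality theorem of
Eichinger--Luki\'c--Simanek \cite{ELS}, so that part of the corollary is
another proof of a known fact. The argument here does not settle the
singular continuous case of the conjecture.

\end{document}
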